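\documentclass[11pt]{amsart}
\usepackage[text={475pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\a}{\mathbf{a}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\Ci}{\mathscr{C}_\infty}
\newcommand{\En}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tw}{\widetilde{w}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Sharp tails of the corrector on percolation clusters}
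\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove matching upper and lower bounds on the tails of the increments of the first-order corrector on the supercritical percolation cluster. The tails are exponential in dimension $d\geq3$. In dimension $2$ they are Gaussian up to the logarithm of the distance, and exponential beyond. This proves a conjecture of Dario in dimension $2$, endpoint included, and disproves it in higher dimensions. For $d\geq3$ we also identify the exact exponential rate, and the almost sure asymptotics of the oscillation of the corrector in a large box. The proof compares a rare environment with a typical one by means of a coupling of Marton.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and informal summary of results}

Let $d\geq2$ and $\lambda\in(0,1]$, and attach i.i.d.\ conductances $\a(e)\in\{0\}\cup[\lambda,1]$ to the bonds of $\Z^d$. A bond is \emph{open} when its conductance is positive. We assume that
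\[
\p_c(d)<\p:=\P[\a(e)\neq0]<1,
\]
where $\p_c(d)$ is the percolation threshold; the value $\p=1$ is the uniformly elliptic model. The open bonds almost surely form a unique infinite cluster $\Ci$. The random walk on this cluster is generated by $-L_\a$, where
\[
L_\a f(z):=\sum_{z'\sim z}\a(\{z,z'\})\,(f(z)-f(z')).
\]
For $p\in\R^d$, let $l_p(z):=p\cdot z$. The \emph{corrector} $\chi_p$ is the sublinear function on $\Ci$, unique up to a constant, for which $L_\a(l_p+\chi_p)=0$.

Write $X\leq\O_s(K)$ when $\E[\exp((X/K)^s)]\leq2$, and set
\[
g(z):=\log(2+|z|)\quad\text{if }d=2,\qquad g(z):=1\quad\text{if }d\geq3.
\]
Dario~\cite[Theorem 1]{D} proved that, for some small exponent $s(d,\p,\lambda)>0$ and all $x,y\in\Z^d$,
\begin{equation}\label{e.dario}
|\chi_p(x)-\chi_p(y)|\,\mathbf 1_{\{x,y\in\Ci\}}\leq\O_s\big(C|p|\,g(x-y)^{1/2}\big).
\end{equation}
He conjectured~\cite[Conjecture 1.1]{D} that every exponent $s<2(d-1)/d$ is admissible. Our first result describes the whole tail.

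\begin{theorem}[Two-sided tail estimates]\label{t.tails}
There exist $c>0$ and $C<\infty$, depending only on $d$ and the law of the conductances, such that for all distinct $x,y\in\Z^d$, all $p$ with $|p|=1$ and all $t\geq0$,
\[
c\exp\Big(-\frac{Ct^2}{t+g(x-y)}\Big)\leq\P\big[x,y\in\Ci,\ |\chi_p(x)-\chi_p(y)|>t\big]\leq C\exp\Big(-\frac{ct^2}{t+g(x-y)}\Big).
\]
The constants in the upper bound depend only on $(d,\p,\lambda)$. In particular, in every dimension, \eqref{e.dario} holds with $s=1$ and fails for every $s>1$.
\end{theorem}

The conjecture is thus true for $d=2$, even at the endpoint, and false for $d\geq3$. The obstruction comes from \emph{dead ends}, that is, finite pieces of the cluster attached to the rest by a single bond. A harmonic function is constant on a dead end, and a dead end of length $t$ costs only $e^{-Ct}$. For $d\geq3$ this mechanism gives the exact rate. Let $\C(0)$ be the cluster of the origin and define
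\begin{equation}\label{e.zeta}
\zeta(p):=\lim_{t\to\infty}-\frac1t\log\P\Big[|\C(0)|<\infty,\ \osc_{\C(0)}l_p\geq t\Big].
\end{equation}
The limit exists in $(0,\infty)$ by Lemma~\ref{l.zeta}. It depends on the law of the conductances only through $\p$, and for a coordinate direction it is the inverse correlation length of supercritical percolation.

\begin{theorem}[Exact rate]\label{t.rate}
Let $d\geq3$. For all distinct $x,y\in\Z^d$ and all $p$ with $|p|=1$,
\[
\lim_{t\to\infty}-\frac1t\log\P\big[x,y\in\Ci,\ |\chi_p(x)-\chi_p(y)|>t\big]=\zeta(p).
\]
\end{theorem}

\begin{theorem}[Oscillation in a box]\label{t.osc}
Let $|p|=1$ and $B_R:=[-R,R]^d\cap\Z^d$. If $d\geq3$, then almost surely
\[
\lim_{R\to\infty}\frac1{\log R}\,\osc_{\Ci\cap B_R}\chi_p=\frac{2d}{\zeta(p)}.
\]
If $d=2$, then almost surely $c\log R\leq\osc_{\Ci\cap B_R}\chi_p\leq C\log R$ for all large $R$.
\end{theorem}

Qualitative sublinearity of the corrector underlies the quenched invariance principles of Sidoravicius and Sznitman~\cite{SS}, Berger and Biskup~\cite{BB}, and Mathieu and Piatnitski~\cite{MP}. Its uniqueness was proved by Benjamini, Duminil-Copin, Kozma and Yadin~\cite{BDKY}. The quantitative theory on the cluster was started by Armstrong and Dario~\cite{AD} and continued by Dario~\cite{D} and by Dario and Gu~\cite{DG}. These three works provide stretched exponential moments with a small exponent. To our knowledge, \eqref{e.dario} was the best available tail bound, and we use it as an input.

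For uniformly elliptic equations, the optimal scaling goes back to Gloria and Otto~\cite{GO1}, who built on an idea of Naddaf and Spencer~\cite{NS}. Nearly Gaussian integrability was then reached by Armstrong, Kuusi and Mourrat~\cite{AKM} and by Gloria and Otto~\cite{GO2}. Moment bounds for other degenerate models are due to Lamacz, Neukamm and Otto~\cite{LNO} and, recently, to Gloria and Qi~\cite{GQ}. Dead ends also govern the biased walk on the cluster, as shown by Fribergh and Hammond~\cite{FH}, from whom we borrow the idea of sealing a trap to turn it into a finite cluster. Finer asymptotics for long finite clusters are proved in~\cite{FH2}.

The strategy for the upper bounds is as follows. A two-sided form of Talagrand's convex distance inequality~\cite{T}, which follows from a coupling of Marton~\cite{M}, shows that every event of probability at least $e^{-q}$ contains an environment $\a$ at weighted Hamming distance $C\sqrt q$ from a typical environment $\a'$. The difference between the two correctors is given exactly by
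\[
\sum_e(\a'-\a)(e)\,\nabla w(e)\,\nabla u'(e),
\]
where $u'=l_p+\chi_p'$ is computed in $\a'$, and $w$ is the potential of the unit current from $x$ to $y$ in $\a$. The factor $\nabla u'$ is controlled by~\eqref{e.dario}, whatever the value of $s$. In the rare environment we essentially need only energy bounds on $w$, and percolation estimates provide these with probability $1-Ce^{-cq}$.

We do not identify the analogue of $\zeta(p)$ in dimension $2$. There, a wall of $t$ closed bonds has an effect of order $t$ on the surrounding cluster, and our proof of Theorem~\ref{t.rate} does not apply.

\subsection{Notation and assumptions}

We write $|\cdot|$ for the supremum norm, $|\cdot|_2$ for the Euclidean norm, $B_r(z)$ for the closed ball of $\Z^d$ in the supremum norm, and $\e_1,\dots,\e_d$ for the canonical basis. By lattice symmetry we assume that
\[
|p|=p\cdot\e_1=1,
\]
so that $l_p$ varies by at most $1$ along a bond. We usually drop the index $p$ from $\chi_p$.

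Each bond is oriented as $e=(z,z+\e_i)$, and $\nabla f(e):=f(z+\e_i)-f(z)$. When a bond is used in place of a vertex, as in $|e|$ or $B_r(e)$, it stands for $z$. The word \emph{connected} always refers to open bonds, and $\C(z)$ is the cluster of $z$. For $S\subseteq\Z^d$, we let $\partial S$ be the set of \emph{open} bonds with exactly one endpoint in $S$. The Dirichlet form is
\[
\En(f_1,f_2):=\sum_{e\subseteq\Ci}\a(e)\nabla f_1(e)\nabla f_2(e),\qquad\En(f):=\En(f,f),
\]
and $\En(f;U)$ is the part of the last sum carried by bonds with both endpoints in $U$. An \emph{extension} of $f:\Ci\to\R$ is a function on $\Z^d$ which agrees with $f$ on $\Ci$ and is constant on each finite cluster. We write $f^{s_1,s_2}:=\min(\max(f,s_1),s_2)$. Primed objects are computed in a second environment $\a'$.

In dimension $2$, the dual vertices are the unit squares. The \emph{dual cluster} $K(f)$ of a square $f$ is the set of squares reachable from $f$ by crossing closed bonds only.

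The constants $c,C$ may change from line to line, and never depend on $x,y,p,q,t$. In Sections~\ref{s.high} and~\ref{s.two} they depend only on $(d,\p,\lambda)$.

\subsection{Outline of the paper}

Section~\ref{s.prelim} lists the results we quote and introduces the two main tools. The upper bound of Theorem~\ref{t.tails} is proved in Section~\ref{s.high} for $d\geq3$ and in Section~\ref{s.two} for $d=2$. Section~\ref{s.lower} gives the lower bound for $d=2$. Section~\ref{s.rate} gives the lower bound for $d\geq3$ and proves Theorems~\ref{t.rate} and~\ref{t.osc}. The appendices contain the proofs of the concentration inequality and of two percolation lemmas.

\section{Preliminaries}\label{s.prelim}

\subsection{Estimates for supercritical percolation}

We use the following standard facts.
\begin{enumerate}
\item[(P1)] $\P[r\leq\diam\C(0)<\infty]\leq Ce^{-cr}$; see~\cite[Theorems 8.18 and 8.21]{G}.
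\item[(P2)] $\P[n\leq|\C(0)|<\infty]\leq C\exp(-cn^{(d-1)/d})$; see~\cite{KZ} and~\cite[Theorem 8.65]{G}.
\item[(P3)] Call $z$ \emph{$\ell$-good} if $B_\ell(z)$ contains an open path of diameter at least $\ell$, and any two open paths in $B_{10\ell}(z)$ of diameter at least $\ell/10$ are connected in $B_{20\ell}(z)$. This fails with probability at most $Ce^{-c\ell}$; see~\cite{P,PP} and~\cite[(2.24)]{AP}.
\item[(P4)] If $d=2$, then $\P[|K(f)|\geq n]\leq Ce^{-cn}$; see~\cite[Theorems 6.75 and 11.11]{G}. Moreover, there is $c_0>0$ such that, with probability at least $1-Ce^{-cn}$, every self-avoiding dual path of $n$ steps from a given square crosses at least $c_0n$ open bonds; see~\cite[Proposition 5.8]{K}.
\item[(P5)] Let $E$ be an event which depends only on the set of open bonds. The probability that $E$ can be reached by opening or closing at most $k$ bonds, among $N$ given ones, is at most $(CN)^k\P[E]$. This is a union bound, using $0<\p<1$.
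\end{enumerate}

\subsection{The corrector and the regularity theory}

Besides~\eqref{e.dario}, we quote four results from homogenization. The last three are stated, and needed, only for $d=2$. In them, $s$ denotes a small positive exponent.
\begin{enumerate}
\item[(H1)] \emph{Liouville theorem}~\cite[Theorem 2]{AD}. Almost surely, every harmonic function on $\Ci$ which is $o(|z|)$ is constant.
\item[(H2)] \emph{Meyers estimate}~\cite[Proposition 3.6]{D}. There is $m>2$ such that the following holds with probability at least $1-C\exp(-cr^s)$. If $L_\a f$ is the divergence of a vector field which is carried by the open bonds of $\Ci$ and vanishes in $B_r$, then
\[
\Big(r^{-2}\sum_{e\subseteq\Ci\cap B_{r/7},\ e\text{ open}}|\nabla f(e)|^m\Big)^{1/m}\leq C\big(r^{-2}\En(f;B_r)\big)^{1/2}.
\]
\item[(H3)] \emph{Large-scale regularity}~\cite[Theorem 2(iii)]{AD}. There are scales $\mathcal X(z)\leq\O_s(C)$ such that, if $\mathcal X(z)\leq\rho\leq r/2$ and $f$ is harmonic in $\Ci\cap B_r(z)$, then
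\[
\osc_{\Ci\cap B_\rho(z)}f\leq C\rho^2r^{-1}\osc_{\Ci\cap B_r(z)}f.
\]
This is the case $k=0$ of the cited statement, with a factor $\rho$ lost in passing from $L^2$ to $L^\infty$.
\item[(H4)] \emph{Green's function}~\cite[Theorem 2]{DG}. There is $b_0>0$ with the following property. For each $\delta>0$ there are scales $\mathcal M(z)\leq\O_s(C)$, with $s$ and $C$ depending on $\delta$, such that for $z\in\Ci$ the equation $L_\a G_z=\delta_z$ has a solution on $\Ci$ satisfying
\[
\big|G_z(z')+b_0\log|z'-z|_2\big|\leq C|z'-z|^{-1+\delta}\qquad\text{when }|z'-z|\geq\mathcal M(z).
\]
\end{enumerate}

It is convenient to define the corrector on the whole lattice. Let $\pi(z):=z$ for $z\in\Ci$. Otherwise, let $\pi(z)$ be the point of $\Ci$ nearest to the first vertex of $\C(z)$, all choices being made by the lexicographic order. By (P1) and (P3), $|\pi(z)-z|\leq\O_1(C)$. Set
\[
u=u_p:=(l_p+\chi_p)\circ\pi\qquad\text{and}\qquad\chi:=u-l_p\quad\text{on }\Z^d.
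\]
Then $L_\a u=0$ on all of $\Z^d$. Summing over the values of $\pi(x)$ and $\pi(y)$, and using H\"older's inequality and~\eqref{e.dario}, we obtain
\begin{equation}\label{e.moments}
\E\big[|\chi(x)-\chi(y)|^k\big]\leq C_k\,g(x-y)^{k/2}\qquad\text{for all }x,y\in\Z^d\text{ and }k\geq1.
\end{equation}

We fix a set $\Omega_0$ of full measure on which $\Ci$ is unique, (H1) holds, and $\chi(z)=o(|z|)$ on $\Z^d$. We also require that $\Ci$ be transient if $d\geq3$ (see~\cite{GKZ}), and that its faces be bounded if $d=2$.

Given $x\neq y$ and $q\geq1$, we write
\[
g:=g(x-y),\qquad D(z):=\max\big(q,\min(|z-x|,|z-y|)\big).
\]
Given $\ep>0$, an environment $\a'\in\Omega_0$ is called \emph{typical} if
\begin{equation}\label{e.typical}
|\chi'(x)-\chi'(y)|\leq Cg^{1/2}\qquad\text{and}\qquad\osc_{B_r(x)}\chi'+\osc_{B_r(y)}\chi'\leq Cr^\ep\quad\text{for all }r\geq1.
\end{equation}
By~\eqref{e.moments} and a union bound, this has probability at least $19/20$ if $C$ is large in terms of $\ep$. In a typical environment, $|\nabla u'(e)|\leq CD(e)^\ep$ for every bond $e$.

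\subsection{Comparison of two environments}

For distinct $x,y\in\Ci$, let $w$ be the potential of the unit current from $x$ to $y$. This is the function of finite energy on $\Ci$, unique up to a constant, such that
\begin{equation}\label{e.w}
\En(\phi,w)=\phi(x)-\phi(y)\qquad\text{for every $\phi$ of finite energy}.
\end{equation}
In particular $L_\a w=\delta_x-\delta_y$.

\begin{lemma}\label{l.level}
For $s_1<s_2$ we have $\En(w^{s_1,s_2})\leq s_2-s_1$. Each nonempty set $\{w>s\}$ is connected and contains $x$, and each nonempty set $\{w<s\}$ is connected and contains $y$. In particular, $w$ is bounded.
\end{lemma}

\begin{proof}
We have $\En(w^{s_1,s_2})\leq\En(w^{s_1,s_2},w)\leq s_2-s_1$. Suppose that a component $S$ of $\{w>s\}$ does not contain $x$. Then $\phi:=(w-s)\mathbf 1_S$ satisfies $\En(\phi)\leq\En(\phi,w)=-\phi(y)\leq0$, although it is not constant. The set $\{w<s\}$ is treated in the same way.
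\end{proof}

Suppose now that $\a,\a'\in\Omega_0$ differ on a finite set $\Delta$ of bonds. For $\phi:\Z^d\to\R$, define
\[
I(\phi):=\sum_{e\in\Delta}(\a'-\a)(e)\,\nabla\phi(e)\,\nabla u'(e).
\]

\begin{lemma}[Comparison identity]\label{l.identity}
The function $v:=u-u'=\chi-\chi'$ has finite energy on $\Ci$, and $\En(\phi,v)=I(\phi)$ whenever $\phi$ is an extension of a function of finite energy. In particular, $v(x)-v(y)=I(w)$ for any extension of $w$.
\end{lemma}

\begin{proof}
The function $f:=L_\a v=(L_{\a'}-L_\a)u'$ has finite support and sum zero. Its sum over each finite cluster of $\a$ vanishes, hence so does its sum over $\Ci$. There is therefore a finite linear combination $v_0$ of potentials~\eqref{e.w} such that $\En(\phi,v_0)=\sum_{\Ci}\phi f$ for all $\phi$ of finite energy. The difference $v-v_0$ is harmonic and sublinear, so it is constant by (H1). Finally, an extension $\phi$ satisfies $\sum_{\Ci}\phi f=\sum_{\Z^d}\phi f=I(\phi)$.
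\end{proof}

We will apply this identity after cutting off the two peaks of $w$. Given levels $s_-\leq s_+$, write
\[
\tw:=w^{s_-,s_+},\qquad w_+:=(w-s_+)_+,\qquad w_-:=(s_--w)_+,\qquad S_\pm:=\{w_\pm>0\}.
\]

\begin{lemma}\label{l.truncated}
Assume that $\a'$ is typical, that $S_+\subseteq B_{4q}(x)$ and that $S_-\subseteq B_{4q}(y)$. Let $H:=\En(w_--w_+,l_p)$, which does not involve $\a'$. Then, for any extension of $\tw$,
\begin{equation}\label{e.truncated}
|\chi(x)-\chi(y)-H|\leq|I(\tw)|+C(g^{1/2}+q^\ep).
\end{equation}
Moreover $|H|\leq Cq$, and
\begin{equation}\label{e.H}
H\leq\max_{z\in S_+\cup\{x\}}p\cdot(z-x)+\max_{z\in S_-\cup\{y\}}p\cdot(y-z)+2.
\end{equation}
\end{lemma}

\begin{proof}
Set $\mu_+:=\delta_x-L_\a w_+$ and $\mu_-:=\delta_y-L_\a w_-$. We have $L_\a w_+\leq L_\a w\leq\delta_x$ on $S_+$, and $L_\a w_+\leq0$ elsewhere. Hence $\mu_+$ is a probability measure, carried by $S_+\cup\{x\}$ and its neighbors. The same holds for $\mu_-$ with $S_-\cup\{y\}$. Summation by parts gives
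\[
H=\big(\mu_+(l_p)-p\cdot x\big)+\big(p\cdot y-\mu_-(l_p)\big),
\]
and the two bounds on $H$ follow.

Since $u$ is harmonic, $\mu_+(u)=u(x)$ and $\mu_-(u)=u(y)$. Since $\tw=w-w_++w_-$, Lemma~\ref{l.identity} gives $I(\tw)=\En(\tw,v)=\mu_+(v)-\mu_-(v)$. Therefore
\[
\chi(x)-\chi(y)=H+I(\tw)+\mu_+(\chi')-\mu_-(\chi'),
\]
and we conclude by~\eqref{e.typical}.
\end{proof}

\subsection{Concentration inequality}

The next statement is a consequence of Marton's coupling~\cite{M} (see also~\cite[Chapter 8]{BLM}). Since we need it for an infinite product, a proof is included in Appendix~\ref{a.coupling}.

\begin{proposition}\label{p.coupling}
Let $q\geq1$, and let $A,A'$ be events with $\P[A]\geq e^{-q}$ and $\P[A']\geq9/10$. Let $(\alpha_e)$ and $(\beta_e)$ be families of nonnegative measurable functions on $A$ and $A'$ respectively. Then there exist $\a\in A$ and $\a'\in A'$ which differ on a finite set $\Delta$ of bonds and satisfy
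\[
\sum_{e\in\Delta}\alpha_e(\a)\leq8\sqrt q\,\|\alpha(\a)\|_{\ell^2}\qquad\text{and}\qquad\sum_{e\in\Delta}\beta_e(\a')\leq8\sqrt q\,\|\beta(\a')\|_{\ell^2}.
\]
\end{proposition}

\section{Optimal upper bounds in dimension $d\geq3$}\label{s.high}

In this section $d\geq3$, and $G$ is the Green's function of $L_\a$ on $\Ci$. Thus $G(z,z)$ is the effective resistance from $z$ to infinity. By (H1) we may take $w=G(x,\cdot)-G(y,\cdot)$.

\subsection{Level sets of the Green's function}

We first enclose the region where $G(z,\cdot)$ is not small in a set with few boundary bonds. The passage from cluster size tails to isoperimetry, and from isoperimetry to potentials, follows known ideas; see~\cite{H} and~\cite{BK}.

\begin{lemma}\label{l.green}
Let $z\in\Z^d$ and $r\geq1$. Outside an event of probability at most $Ce^{-cr}$, if $z\in\Ci$, then there is a connected set $T_r(z)$ such that
\[
\{z\}\cup\{G(z,\cdot)>r^{-1/6}\}\subseteq T_r(z)\subseteq B_r(z),\qquad|T_r(z)|\leq r^{3/2},\qquad|\partial T_r(z)|\leq Cr^{5/6}.
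\]
\end{lemma}

\begin{proof}
We may assume that $r$ is large. If $S\ni z$ is connected, then closing $\partial S$ turns $S$ into the cluster of $z$. By (P2) and (P5), the probability that there is such a set with $|S|=n$ and $|\partial S|\leq n^{3/5}$ is at most $C\exp(Cn^{3/5}\log n-cn^{2/3})$. After discarding an event of probability $Ce^{-cr}$, we thus have
\begin{equation}\label{e.iso}
|\partial S|\geq|S|^{3/5}\qquad\text{for all finite connected $S\ni z$ with }|S|\geq r^{3/2}.
\end{equation}

Let $f$ be the Green's function with pole $z$, killed outside a large box. The proof of Lemma~\ref{l.level} applies to its positive levels. The coarea formula and the Cauchy--Schwarz inequality then give, for $0<s_1<s_2$,
\begin{equation}\label{e.coarea}
\int_{s_1}^{s_2}|\partial\{f>s\}|\,ds=\sum_{e\text{ open}}|\nabla f^{s_1,s_2}(e)|\leq C\big((s_2-s_1)\,|\{f>s_1\}|\big)^{1/2}.
\end{equation}
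By~\eqref{e.iso} and~\eqref{e.coarea}, for $n\geq r^{3/2}$ the levels $s>0$ with $n\leq|\{f>s\}|<2n$ form an interval of length at most $Cn^{-1/5}$. Summing over $n=2^jr^{3/2}$ yields $|\{f>Cr^{-3/10}\}|\leq r^{3/2}$. As the box grows, $f$ increases to $G(z,\cdot)$. The volume bound, the connectedness of the level sets and~\eqref{e.coarea} pass to the limit.

Apply~\eqref{e.coarea} to $G(z,\cdot)$ with $s_2=2s_1=r^{-1/6}$. For some $s\in[s_1,s_2]$, the set $T_r(z):=\{G(z,\cdot)>s\}$ has at most $C(r^{3/2}r^{1/6})^{1/2}=Cr^{5/6}$ boundary bonds. It contains $z$ because $G(z,z)\geq1/(2d)$. If it leaves $B_r(z)$, then closing its boundary makes $\C(z)$ finite with diameter at least $r$. By (P1) and (P5), this has probability at most $C\exp(Cr^{5/6}\log r-cr)$.
\end{proof}

\subsection{Estimating the increments of the corrector}

\begin{proposition}\label{p.high}
Let $x\neq y$ and $q\geq1$. Outside an event of probability at most $Ce^{-cq}$, if $x,y\in\Ci$, then $T_q(x)$ and $T_q(y)$ exist and
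\begin{align}
\chi(x)-\chi(y)&\leq\max_{z\in T_q(x)}p\cdot(z-x)+\max_{z\in T_q(y)}p\cdot(y-z)+Cq^{9/10},\label{e.trap}\\
|\chi(x)-\chi(y)|&\leq Cq^{3/4}\big(G(x,x)+G(y,y)\big)^{1/2}+Cq^{9/10}.\label{e.bulk}
\end{align}
\end{proposition}

The right side of~\eqref{e.trap} is at most $Cq$. Exchanging $x$ and $y$, we obtain the upper bound of Theorem~\ref{t.tails} for $d\geq3$.

\begin{proof}
We may assume that $q$ is large. Fix $\ep:=1/(100d)$ and $s_\pm:=\pm q^{-1/6}$, and let $\ell(z):=D(z)^\ep$. The function $\ell$ varies by at most one percent on each ball $B_{100\ell(z)}(z)$. We call $z$ \emph{good} if it is $\ell(z)$-good, and \emph{bad} otherwise. The letter $r$ ranges over the values $2^jq$, $j\geq0$.

\smallskip
\emph{Step 1. The good event.} Suppose that the shell $\{r\leq D<2r\}$ contains more than $Cqr^{d\ep}$ bad points. Then it contains $\lceil q\rceil$ bad points whose boxes $B_{20\ell(z)}(z)$ are disjoint. By (P3), this has probability at most $(Cr^de^{-cr^\ep})^q\leq r^{-q}$.

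Let $\G\subseteq\Omega_0$ be the event that $x,y\in\Ci$, that each shell contains at most $Cqr^{d\ep}$ bad points, and that all the sets $T_r(x)$ and $T_r(y)$ exist. Then $\P[\{x,y\in\Ci\}\setminus\G]\leq Ce^{-cq}$. On $\G$ we have $S_+\subseteq T_q(x)$ and $S_-\subseteq T_q(y)$, and
\begin{equation}\label{e.decay}
|\tw|\leq CD^{-1/6},\qquad\En(\tw;\{D\geq r/2\})\leq Cr^{-1/6}.
\end{equation}
The second bound follows from the first and Lemma~\ref{l.level}.

\smallskip
\emph{Step 2. The extension of $\tw$.} Call a finite cluster with first vertex $z_0$ \emph{small} if its diameter is less than $\ell(z_0)/2$. All other clusters, including $\Ci$, are \emph{large}. Set $\tw:=0$ on the large finite clusters. On a small cluster, give $\tw$ its value at the first vertex of $B_{3\ell(z_0)}(z_0)$ which lies in a large cluster, or the value $0$ if there is none. The bounds~\eqref{e.decay} remain true.

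Let $e=(z,z')$ with $z$ good, and write $\ell=\ell(z)$. The path in (P3) lies in a large cluster. Hence $\tw(z)$ and $\tw(z')$ are the values of $\tw$ at two vertices of $B_{4\ell}(z)$ which lie in large clusters. Each of these starts an open path in $B_{10\ell}(z)$ of diameter at least $\ell/10$, so they are connected in $B_{20\ell}(z)$. Therefore
\[
|\nabla\tw(e)|^2\leq C\ell^d\,\En(\tw;B_{20\ell}(z)).
\]
Define $\alpha_e:=D(e)^\ep|\nabla\tw(e)|\mathbf 1_{\{e\text{ good}\}}$. Summing over the shells and using~\eqref{e.decay}, we find that on $\G$
\begin{equation}\label{e.goodbad}
\|\alpha\|_{\ell^2}^2\leq C\sum_rr^{(2d+2)\ep-1/6}\leq C,\qquad\sum_{e\text{ bad}}D(e)^\ep|\nabla\tw(e)|\leq Cq\sum_rr^{(d+1)\ep-1/6}\leq Cq^{9/10}.
\end{equation}

\smallskip
\emph{Step 3. Comparison with a typical environment.} Let
\[
A:=\G\cap\{|\chi(x)-\chi(y)-H|>C_1q^{9/10}\},
\]
and suppose that $\P[A]\geq e^{-q}$. Proposition~\ref{p.coupling} provides $\a\in A$ and a typical $\a'$ with $\sum_\Delta\alpha_e\leq C\sqrt q$. Since $|\nabla u'|\leq CD^\ep$, we deduce from~\eqref{e.goodbad} that $|I(\tw)|\leq Cq^{9/10}$. For $C_1$ large, this contradicts~\eqref{e.truncated}. Hence $\P[A]<e^{-q}$.

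On $\G\setminus A$, the bound~\eqref{e.H} gives~\eqref{e.trap}. For~\eqref{e.bulk}, we use $|\En(w_\pm,l_p)|\leq C(|S_\pm|\,\En(w))^{1/2}$, together with $|S_\pm|\leq q^{3/2}$ and $\En(w)=w(x)-w(y)\leq G(x,x)+G(y,y)$.
\end{proof}

\section{Optimal upper bounds in dimension $2$}\label{s.two}

For $d=2$, the upper bound of Theorem~\ref{t.tails} follows from the next proposition, applied with $q=ct^2/(t+g)$.

\begin{proposition}\label{p.two}
Let $d=2$, $x\neq y$ and $q\geq1$. Outside an event of probability at most $Ce^{-cq}$, if $x,y\in\Ci$, then
\[
|\chi(x)-\chi(y)|\leq C\big(q+\sqrt{qg}\big).
\]
\end{proposition}

\begin{proof}
We may assume that $q$ is a large integer. Let $m>2$ be the exponent in (H2). Choose $\delta>0$ such that $k:=2+2\delta<m$, and set $j:=km/(m-k)$ and $r(z):=\lfloor D(z)/10\rfloor$.

Steps 1 to 3 define a good event and construct $\tw$. Steps 4 to 6 estimate three parts of $I(\tw)$, and Step 7 concludes.

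\smallskip
\emph{Step 1. The good event.} For some $s>0$, with probability at least $1-C\exp(-cr^s)$,
\begin{equation}\label{e.dualmoment}
\sum_{f\subseteq B_r(z)}|K(f)|^j\leq Cr^2.
\end{equation}
Indeed, by (P4) we may replace $|K(f)|$ by its minimum with $r^{1/(2j+4)}$. The sum then has mean at most $Cr^2$ and depends on $Cr^2$ bonds, each of which changes it by at most $Cr^{1/2}$. The bounded differences inequality gives the claim.

Take $s\leq1$ small enough for both (H2) and~\eqref{e.dualmoment}, and set $\kappa:=2/s$ and $\ep:=1/(10\kappa)$. Let $\G\subseteq\Omega_0$ be the event that $x,y\in\Ci$ and that the following hold.
\begin{enumerate}
\item[(G1)] For every $z$, each self-avoiding dual path of $n\geq D(z)/100$ steps from a square with corner $z$ crosses at least $c_0n$ open bonds.
\item[(G2)] For every $z$, each square $f$ with corner $z$ has $|K(f)|\leq D(z)/1000$.
\item[(G3)] The dual clusters of size at least $q^\ep$ which touch $\{D\leq q^\kappa\}$ have total size at most $q$.
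\item[(G4)] For every $z$ with $D(z)\geq q^\kappa/2$, both (H2) and~\eqref{e.dualmoment} hold in $B_{r(z)}(z)$.
\end{enumerate}
By union bounds, (G1), (G2) and (G4) fail with probability at most $Ce^{-cq}$. Distinct dual clusters occur disjointly. Hence, by the BK inequality and (P4), (G3) fails with probability at most
\[
e^{-cq/2}\sum_{i\geq1}\Big(Cq^{2\kappa}\sum_{n\geq q^\ep}e^{-cn/2}\Big)^i\leq Ce^{-cq/2}.
\]
From now on $\a\in\G$.

\smallskip
\emph{Step 2. Bounds on the potential.} Let $s_+$ and $s_-$ be the supremum and the infimum of $w$ over $\Ci\cap\{D>q\}$. The sets $S_\pm$ lie in $B_q(x)\cup B_q(y)$, so Lemma~\ref{l.level} gives $S_+\subseteq B_{4q}(x)$ and $S_-\subseteq B_{4q}(y)$. Let $R_0:=\max(q,|x-y|)$. We show that, for some $\gamma>0$ and every $z\in\Z^2$,
\begin{equation}\label{e.local}
\osc_{\Ci\cap B_{r(z)}(z)}\tw+\En\big(\tw;B_{r(z)}(z)\big)^{1/2}\leq C\theta(z),\qquad\theta(z):=\min\big(1,(R_0/D(z))^\gamma\big).
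\end{equation}

Consider an annulus $\mathcal N=B_{2r}(z)\setminus B_r(z)$, where either $r=r(z)$, or $z=x$ and $r\geq R_0$ is an integer. Suppose that, for every $s\in(s_1,s_2)$, both $\{w>s\}$ and $\{w<s\}$ contain a path crossing $\mathcal N$. Take any extension of $w$. Every lattice circuit in $\mathcal N$ around $z$ then contains a bond with exactly one endpoint in $\{w>s\}$. By planar duality, such bonds form a dual path across $\mathcal N$. This path has at least $r$ steps, so by (G1) at least $c_0r$ of these bonds are open. Integrating in $s$ gives
\[
c_0r(s_2-s_1)\leq\sum_{e\subseteq\mathcal N,\ e\text{ open}}|\nabla w^{s_1,s_2}(e)|\leq Cr\,\En(w^{s_1,s_2};\mathcal N)^{1/2}.
\]
Since $\En(w^{s_1,s_2})\leq s_2-s_1$, we conclude that
\begin{equation}\label{e.annulus}
(s_2-s_1)^2\leq C\min\big(1,\En(w;\mathcal N)\big).
\end{equation}

First take $r=r(z)$, and let $s_1,s_2$ be the extreme values of $\tw$ on $\Ci\cap B_r(z)$. For $s\in(s_1,s_2)$, the connected set $\{w>s\}$ meets $B_r(z)$, contains $x$, and has diameter larger than $q$. It cannot be contained in $B_{2r}(z)$, because $x\in B_{2r}(z)$ forces $D(z)=q$, and then $4r<q$. The same applies to $\{w<s\}$. Thus $s_2-s_1\leq C$ by~\eqref{e.annulus}. With Lemma~\ref{l.level}, this proves~\eqref{e.local} with $1$ in place of $\theta(z)$.

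Next take $z=x$ and $r\geq R_0$. Let $\omega_r$ and $\En_r$ be the oscillation and the energy of $w$ on $\Ci\setminus B_r(x)$. Lemma~\ref{l.level} and~\eqref{e.annulus} give $\omega_{2r}^2\leq C\min(1,\En_r-\En_{2r})$. Let $\eta$ be a cutoff equal to $0$ on $B_{2r+1}(x)$ and to $1$ outside $B_{4r}(x)$. Testing~\eqref{e.w} with $\eta^2(w-\text{const})$ gives the Caccioppoli inequality $\En_{4r}\leq C\omega_{2r}^2$. Hence $\En_{4R_0}\leq C$ and $\En_{4r}\leq\frac C{C+1}\En_r$. By iteration, $\omega_r^2+\En_r\leq C(R_0/r)^{2\gamma}$ for $r\geq8R_0$, and~\eqref{e.local} follows.

Set $h:=\theta/D$. Each dyadic shell $\{r\leq D<2r\}$ is covered by a bounded number of balls $B_{r(z)/20}(z)$ centered in it. Therefore
\begin{equation}\label{e.sums}
\sum_eh(e)^2\leq Cg\qquad\text{and}\qquad\En(\tw;\{D\leq2q^\kappa\})\leq C\log q.
\end{equation}

\smallskip
\emph{Step 3. The extension of $\tw$.} View $\Ci$, with its open bonds, as a plane graph. Each face $F$ is a union of unit squares, and is bounded by a single closed walk $W_F$. Following this walk, one sees that the squares of $F$ with a corner in $\Ci$ all belong to one dual cluster. Let $n_F$ be the size of that cluster. Distinct faces give distinct dual clusters, $W_F$ has at most $4n_F$ steps, and $\diam F\leq n_F$.

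On the vertices inside $F$, we give $\tw$ its value at the first vertex of $W_F$. Let $Z_F$ be the set of bonds inside $F$ with at least one endpoint in $\Ci$. These bonds are closed, there are at most $4n_F$ of them, and $\nabla\tw$ vanishes on the other bonds inside $F$. By (G2) and~\eqref{e.local},
\begin{equation}\label{e.face}
|\nabla\tw(e)|\leq\osc_{W_F}\tw\leq\min\Big(C,\sum_{e'\in W_F}|\nabla\tw(e')|\Big)\qquad\text{for }e\in Z_F.
\end{equation}

Call $F$ \emph{big} if $n_F\geq q^\ep$ and $W_F$ meets $\{D\leq q^\kappa\}$. The big faces lie in $\{D\leq2q^\kappa\}$ by (G2), and $\sum_{F\text{ big}}n_F\leq q$ by (G3). We split the bonds into three sets:
\[
E_1:=\bigcup_{F\text{ big}}Z_F,\qquad E_2:=\{D<q^\kappa/2\}\setminus E_1,\qquad E_3:=\{D\geq q^\kappa/2\}\setminus E_1.
\]

\smallskip
\emph{Step 4. The big faces.} Let $\a'$ be typical and set $J:=\a'\nabla u'$. The bonds of $E_1$ are closed in $\a$, so their contribution to $I(\tw)$ is $\sum_{E_1}J\nabla\tw$. We show that
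\begin{equation}\label{e.E1}
\Big|\sum_{e\in E_1}J(e)\nabla\tw(e)\Big|\leq Cq.
\end{equation}

The field $J$ is divergence free on $\Z^2$. Hence there is a function $\psi$ on the squares such that $J(e)$ is the value of $\psi$ on the left of $e$ minus its value on the right. Let $\ell:=\lceil q^{1/10}\rceil$, and let $\overline J$ and $\overline\psi$ be the averages of the translates of $J$ and $\psi$ by the vectors of $B_\ell$.

Let $D(z)\leq2q^\kappa$. Since $\kappa\ep=1/10$, the bound~\eqref{e.typical} gives $\osc_{B_{3\ell}(z)}u'\leq C\ell$. In particular $|J|\leq C\ell$ in this ball, and the Caccioppoli inequality gives $\sum_{e\subseteq B_{2\ell}(z)}J(e)^2\leq C\ell^2$. On the big faces we therefore have
\[
|\overline J|\leq C\qquad\text{and}\qquad|\psi-\overline\psi|\leq Cq^{1/5}.
\]
The first bound and~\eqref{e.face} yield $|\sum_{Z_F}\overline J\nabla\tw|\leq Cn_F$.

For the remainder, note that the circulation of $\nabla\tw$ around each square is zero. Multiply it by $\psi-\overline\psi$ and sum over the squares of $F$. A bond $e$ inside $F$ contributes $(J-\overline J)(e)\nabla\tw(e)$, and all other terms come from $W_F$. Hence
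\[
\Big|\sum_{e\in Z_F}(J-\overline J)(e)\nabla\tw(e)\Big|\leq Cq^{1/5}\sum_{e\in W_F}|\nabla\tw(e)|.
\]
We sum over the big faces, and use the Cauchy--Schwarz inequality and~\eqref{e.sums}. The left side of~\eqref{e.E1} is then at most $Cq+Cq^{1/5}(q\log q)^{1/2}\leq Cq$.

\smallskip
\emph{Step 5. The other bonds near $x$ and $y$.} A bond of $E_2$ on which $\nabla\tw\neq0$ is either an open bond of $\Ci$, or belongs to $Z_F$ for a face with $n_F<q^\ep$. By~\eqref{e.face} and~\eqref{e.sums}, $\sum_{E_2}|\nabla\tw|^2\leq Cq^{2\ep}\log q$. For $e\in E_2$, set $\alpha_e:=q^{1/10}|\nabla\tw(e)|$. For typical $\a'$, we obtain
\begin{equation}\label{e.E2}
|\nabla\tw(e)\nabla u'(e)|\leq C\alpha_e\quad\text{on }E_2,\qquad\sum_{e\in E_2}\alpha_e^2\leq Cq.
\end{equation}

\smallskip
\emph{Step 6. The distant bonds.} Let $D(z)\geq q^\kappa/2$ and $r=r(z)$. Then $x,y\notin B_{2r}(z)$, and $\tw=w$ on $\Ci\cap B_r(z)$. By (G1) and duality, $B_{2r}(z)\setminus B_r(z)$ contains an open circuit around $z$. So some open path from $x$ to $y$ avoids $B_r(z)$, and $L_\a w$ is the divergence of the unit flow along this path. By (H2) and~\eqref{e.local},
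\[
\sum_{e\subseteq B_{r/7}(z),\ e\text{ open}}|\nabla\tw(e)|^m\leq Cr^2h(z)^m.
\]
By (G2), the faces $F$ for which $Z_F$ meets $B_{r/10}(z)$ lie in $B_{r/7}(z)$. Summing over these faces, we deduce from~\eqref{e.face}, H\"older's inequality and~\eqref{e.dualmoment} that
\[
\sum_F\sum_{e\in Z_F}|\nabla\tw(e)|^k\leq C\sum_Fn_F^k\sum_{e\in W_F}|\nabla\tw(e)|^k\leq C\Big(\sum_Fn_F^{j+1}\Big)^{1-\frac km}\big(r^2h(z)^m\big)^{\frac km}\leq Cr^2h(z)^k.
\]
Thus $\sum_{e\subseteq B_{r/10}(z)}|\nabla\tw(e)|^k\leq Cr^2h(z)^k$, where closed bonds are now included. Define
\[
\alpha_e:=h(e)^{-\delta}|\nabla\tw(e)|^{1+\delta}\quad\text{for }e\in E_3,\qquad\beta_e:=h(e)|\nabla u'(e)|^{1+1/\delta}\quad\text{for all }e.
\]
Young's inequality, the covering of the shells and~\eqref{e.sums} give
\begin{equation}\label{e.E3}
|\nabla\tw(e)\nabla u'(e)|\leq\alpha_e+\beta_e\quad\text{on }E_3,\qquad\sum_{e\in E_3}\alpha_e^2\leq C\sum_eh(e)^2\leq Cg.
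\end{equation}

\smallskip
\emph{Step 7. Conclusion.} Set $\alpha_e:=0$ on $E_1$. By~\eqref{e.moments} and~\eqref{e.sums}, $\E[\|\beta\|_{\ell^2}^2]\leq Cg$. For $C$ large, the set $A'$ of typical environments with $\|\beta\|_{\ell^2}^2\leq Cg$ therefore has probability at least $9/10$. Let
\[
A:=\G\cap\big\{|\chi(x)-\chi(y)|>C_1(q+\sqrt{qg})\big\},
\]
and suppose that $\P[A]\geq e^{-q}$. For the pair $(\a,\a')$ given by Proposition~\ref{p.coupling}, the estimates~\eqref{e.E1}, \eqref{e.E2} and~\eqref{e.E3} yield
\[
|I(\tw)|\leq Cq+C\sum_{e\in\Delta}(\alpha_e+\beta_e)\leq C(q+\sqrt{qg}).
\]
For $C_1$ large, this contradicts Lemma~\ref{l.truncated}. Hence $\P[A]<e^{-q}$.
\end{proof}

\section{Lower bounds in dimension $2$}\label{s.lower}

Let $P(t)$ denote the probability in Theorem~\ref{t.tails}, and let $\theta_0:=\P[0\in\Ci]$. By the FKG inequality, $\P[x,y\in\Ci]\geq\theta_0^2$. Since $P$ is nonincreasing, the two propositions of this section imply the lower bound of Theorem~\ref{t.tails} for $d=2$.

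\subsection{The exponential regime}

\begin{proposition}
If $d=2$, then $P(t)\geq ce^{-Ct}$ for all $t\geq0$.
\end{proposition}

\begin{proof}
Let $n$ be a large integer. One of the two segments $x\pm\{0,\dots,n\}\e_1$ avoids $y$; call it $\Sigma$. The vertices at distance $1$ from $\Sigma$ form a circuit $\Gamma$. By~\eqref{e.moments} and (P4), with probability at least $\theta_0^2/2$ an environment $\a'$ has the following properties:
\begin{itemize}
\item $x,y\in\Ci'$;
\item $\osc_{B_{2n}(x)}\chi'\leq n/100$ and $\sum_{e\subseteq\Sigma\cup\Gamma}|\nabla u'(e)|^2\leq Cn$;
\item each self-avoiding dual path in $B_{2n}(x)$ with at least $n/4$ steps crosses at least $cn$ open bonds.
\end{itemize}
Let $\a$ be obtained from $\a'$ by closing the bonds which touch $\Sigma$, and by resampling those of $\Gamma$ conditionally on being open. Then $\Gamma\cup\{y\}\subseteq\Ci$. Let $\omega$ be the oscillation of $u$ over the vertices of $\Gamma$ adjacent to $\Sigma$, and let $z_0$ be one of these vertices. We claim that $\omega\geq cn$.

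Extend the restriction of $v=u-u'$ to $\Ci$ in such a way that it equals $u(z_0)-u'$ on $\Sigma$. Then $|\nabla v|\leq\omega+|\nabla u'|$ on the bonds touching $\Sigma$. Lemma~\ref{l.identity} gives $\En(v)=I(v)\leq Cn(\omega+1)+C(n\En(v))^{1/2}$, and so
\[
\En(v)\leq Cn(\omega+1).
\]
We may assume that $\omega\leq n/100$. On the segment $\Sigma+\e_2$, the function $v+l_p$ then oscillates by at most $n/50$. The values of $v$ on the two outer thirds of this segment are thus separated by an interval of length $n/4$. Consider the square of side $n$ whose bottom side is $\Sigma+\e_2$. For each $s$ in the interval, duality provides a dual path in this square, from the middle third to one of the other three sides, which crosses only bonds with exactly one endpoint in $\{v>s\}$. At least $cn$ of these bonds are open in $\a'$, hence in $\a$. Integrating in $s$, we get $cn^2\leq Cn\En(v)^{1/2}$. Thus $\En(v)\geq cn^2$, and the claim follows.

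Some $z\in\Gamma$ adjacent to $\Sigma$ therefore satisfies $|u(z)-u(y)-p\cdot(x-y)|\geq\omega/2$. Now open the bonds of $\Sigma$ and the bond from $\Sigma$ to $z$. This adds a dead end, so it leaves $u$ unchanged on the previous cluster and gives $u(x)=u(z)$. In the new environment, $|\chi(x)-\chi(y)|\geq cn$. We have prescribed the states of $Cn$ fixed bonds, so $P(cn)\geq e^{-Cn}$.
\end{proof}

\subsection{The Gaussian regime}

\begin{proposition}
Let $d=2$ and $N:=\log|x-y|$. There is $c_1>0$ such that, if $N\geq C$ and $N^{-1/2}\leq\tau\leq1$, then $P(c_1\tau N)\geq c\exp(-C\tau^2N)$.
\end{proposition}

\begin{proof}
Assume that $x=0$. All limits below are taken as $|y|\to\infty$, and are uniform in $\tau$. We close a sparse random set of bonds, and show that this shifts $\chi(x)-\chi(y)$ by at least $c\tau N$.

\smallskip
\emph{Step 1. Change of measure.} Set
\[
\Lambda:=\{z:|y|^{1/4}\leq|z|\leq|y|^{1/2}\},\qquad\xi_z:=-b_0z/|z|_2^2,\qquad h_z:=(p\cdot\xi_z)_+ .
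\]
Then $cN\leq\sum_\Lambda h_z^2\leq CN$. Let $\a'$ have law $\P$. Independently, \emph{mark} each bond $e\in\Lambda$ with probability $\tau h_e$. Let $\a$ be $\a'$ with the marked bonds closed, and let $\P_\tau$ be its law. The density of $\P_\tau$ with respect to $\P$ has second moment $\prod_e(1+\tau^2h_e^2\p/(1-\p))$. Hence, for every event $E$,
\begin{equation}\label{e.tilt}
\P_\tau[E]^2\leq e^{C\tau^2N}\P[E].
\end{equation}
Let $\a^e$ be $\a'$ with the single bond $e$ closed, and let $u^e_\xi$ be the function $u_\xi$ of this environment. The law of $\a^e$ is at most $\P/(1-\p)$.

Fix $\delta:=1/100$ and $\rho:=|y|^\delta$. Call an environment \emph{regular} if $\osc_{B_{|y|}}\chi_{\e_i}\leq\rho$ for $i=1,2$, and if every $z\in B_{2|y|}$ satisfies
\[
\mathcal X(z)+\mathcal M(z)+|\pi(z)-z|\leq\rho,\qquad\text{and}\qquad z\in\Ci\ \text{ or }\ \diam\C(z)\leq\rho .
\]
Under $\P$, regularity fails with probability $O(|y|^{-k})$ for every $k$. By~\eqref{e.tilt} and a union bound, $\a$, $\a'$ and all the $\a^e$, $e\in\Lambda$, are regular with probability tending to $1$. There are no marks within distance $2\rho$ of $x$ or $y$. Therefore, with probability at least $\theta_0^2-o(1)$, all these environments are regular and $x,y\in\Ci\cap\Ci'$. We call this event $\G$.

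\smallskip
\emph{Step 2. Expansion of the shift.} Extend $w$ by $w\circ\pi$. On $\G$, Lemma~\ref{l.identity} reads
\[
v(x)-v(y)=\sum_{e\text{ marked}}\a'(e)\nabla w(e)\nabla u'(e).
\]
Let $e\in\Lambda$, $R:=|e|$ and $r:=R^{1/4}$, so that $\rho\leq R^{4\delta}$. By (H1) and (H4), $w-G_x+G_y$ is constant. A Taylor expansion in (H4) then gives
\[
\osc_{\Ci\cap B_r(e)}(w-l_{\xi_e})\leq CR^{-1+\delta}.
\]
Consequently $|\nabla w(e)|\leq CR^{-1+4\delta}$. By regularity, the same bound holds for $|\nabla u^e_{\xi_e}(e)|$.

Suppose that $e$ is the only marked bond in $B_{2r}(e)$. Then $\a=\a^e$ in this ball. By regularity, the two infinite clusters agree in $B_{r+1}(e)$, and the two maps $\pi$ agree at the endpoints of $e$. Applying (H3) to $w-u^e_{\xi_e}$, with the radii $2\rho$ and $r$, we obtain
\[
|\nabla w(e)-\nabla u^e_{\xi_e}(e)|\leq C\rho^2r^{-1}R^{-1+4\delta}\leq CR^{-5/4+12\delta}.
\]
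The probability of a second mark in $B_{2r}(e)$ is at most $CR^{-1/2}$, and $|\nabla u'(e)|\leq CR^{4\delta}$.

Define $V_e\in\R^2$, a function of $\a'$, by $\xi\cdot V_e:=\a'(e)\nabla u^e_\xi(e)\nabla u'(e)$. We have shown that
\begin{equation}\label{e.expansion}
\E\Big[\mathbf 1_\G\Big|v(x)-v(y)-\sum_{e\text{ marked}}\xi_e\cdot V_e\Big|\Big]\leq C\sum_{e\in\Lambda}|e|^{-9/4+16\delta}\longrightarrow0.
\end{equation}

\smallskip
\emph{Step 3. The mean of $V$.} Let $V(z)$ be the sum of $V_e$ over the two bonds $(z,z+\e_i)$. This field is stationary, and has moments of all orders by~\eqref{e.moments}. If $\a'(e)\nabla u'(e)\neq0$, then $e$ is not the entrance of a dead end, so both its endpoints lie in the infinite cluster of $\a^e$. Hence $V$ does not depend on the choices made in defining $\pi$. The bilinear form $(\xi,p)\mapsto\xi\cdot\E[V(0)]$ is thus invariant under the symmetries of $\Z^2$, which implies that $\E[V(0)]=b_1p$ for a scalar $b_1$.

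Assume again that $\a'(e)\nabla u'(e)\neq0$. Apply Lemma~\ref{l.identity} to the pair $(\a^e,\a')$ and the two endpoints of $e$. This gives $\nabla u^e_p(e)=(1+\a'(e)\mathcal R_e)\nabla u'(e)$, where $\mathcal R_e\geq0$ is the effective resistance between these endpoints in $\a^e$. Therefore $p\cdot V_e\geq\a'(e)|\nabla u'(e)|^2$. Since $u'$ is not constant, $b_1>0$.

\smallskip
\emph{Step 4. Conclusion.} Given $\a'$, the sum over marked bonds in~\eqref{e.expansion} has mean $\tau\sum_\Lambda h_z\xi_z\cdot V(z)$. Its conditional variance has expectation at most $C\sum_\Lambda|z|^{-3}\to0$. The weights $h_z\xi_z$ are $O(|z|^{-2})$, and their increments are $O(|z|^{-3})$. Cutting $\Lambda$ into large boxes of fixed size and applying the $L^1$ ergodic theorem, we get
\[
\frac1N\sum_{z\in\Lambda}h_z\xi_z\cdot(V(z)-b_1p)\longrightarrow0\qquad\text{in }L^1.
\]
Moreover $\sum_\Lambda h_z\xi_z\cdot p=\sum_\Lambda h_z^2\geq cN$. Hence, for some $c_1>0$, with probability at least $\theta_0^2/2$ the event $\G$ holds and $v(x)-v(y)>2c_1\tau N$. In that case, one of $\a$ and $\a'$ belongs to
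\[
E:=\{x,y\in\Ci,\ |\chi(x)-\chi(y)|>c_1\tau N\}.
\]
So $\P[E]+\P_\tau[E]\geq\theta_0^2/2$, and~\eqref{e.tilt} completes the proof.
\end{proof}

\section{The exact rate and the oscillation in a box}\label{s.rate}

For $b\in\Z^d$, define
\[
\varphi(b):=\P\big[\C(0)\text{ is finite, contains $b$, and lies in }\{0\leq l_p\leq p\cdot b\}\big].
\]
Let $\mathcal K:=\{z\in\Z^d:z_1\geq|z_2|+\dots+|z_d|\}$, and note that $l_p\geq0$ on $\mathcal K$. The following two lemmas are variants of known facts (compare~\cite{FH} and~\cite{GKZ}). They are proved in Appendix~\ref{a.perco}.

\begin{lemma}\label{l.zeta}
The limit $\zeta=\zeta(p)$ in~\eqref{e.zeta} exists in $(0,\infty)$. For every $\eta>0$ and all large $t$, there is $b\in\Z^d$ with $p\cdot b\geq t$ and $\varphi(b)\geq e^{-(\zeta+\eta)t}$.
\end{lemma}

\begin{lemma}\label{l.cone}
Let $d\geq3$. There is $M<\infty$ such that, with positive probability, the effective resistance from $0$ to infinity within $\mathcal K$ is at most $M$.
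\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t.rate} and of the lower bound of Theorem~\ref{t.tails} for $d\geq3$]
We keep the notation $P(t)$, and set $q:=t^{21/20}$. Then $e^{-cq}$ is negligible at the exponential scale $t$, while $q^{9/10}=o(t)$.

\smallskip
\emph{Step 1. Upper bound.} Suppose that $|\chi(x)-\chi(y)|>t$ and that~\eqref{e.trap} holds for both orders of $x$ and $y$. Then $l_p$ oscillates by at least $t-o(t)$ on $T_q(x)\cup T_q(y)$. Open a fixed lattice path from $x$ to $y$, and close the boundary of the union of this path with $T_q(x)$ and $T_q(y)$. This changes $O(q^{5/6})$ bonds in a box of size $O(q)$, and makes $\C(x)$ finite with $\osc_{\C(x)}l_p\geq t-o(t)$. By (P5) and~\eqref{e.zeta},
\[
P(t)\leq Ce^{-cq}+\exp\big(O(q^{5/6}\log q)-\zeta t+o(t)\big)=e^{-\zeta t+o(t)}.
\]

\smallskip
\emph{Step 2. Lower bound.} We may assume that $p\cdot y\leq p\cdot x$. Given $b$ with $\varphi(b)>0$, let $\hat x:=x+b+2\e_1$, and let $\Pi$ be the slab $\{p\cdot x+1\leq l_p\leq p\cdot\hat x-1\}$. Consider the following events.
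\begin{itemize}
\item $A_1$: there is a finite connected set $S$ with $x\in S\subseteq\Pi\cup\{x\}$, such that $\partial S$ consists of the single bond $(\hat x-\e_1,\hat x)$.
\item $A_2$: the resistance from $\hat x$ to infinity within $\hat x+\mathcal K$ is at most $M$.
\item $A_3$: the bond $(y-\e_1,y)$ is open, and the resistance from $y-\e_1$ to infinity within $y-\e_1-\mathcal K$ is at most $M$.
\end{itemize}
Translate the event defining $\varphi(b)$ by $x+\e_1$, then adjust the bonds at $x$ and open $(\hat x-\e_1,\hat x)$. This shows that $\P[A_1]\geq c\varphi(b)$. The event $A_1$ depends only on the bonds touching $\Pi\cup\{x\}$, and the three events depend on disjoint sets of bonds. By Lemma~\ref{l.cone}, their intersection has probability at least $c\varphi(b)$.

On this intersection, $x,\hat x,y\in\Ci$, and $u(x)=u(\hat x)$ because $S$ is a dead end. Hence $\chi(x)-\chi(\hat x)=p\cdot b+2$. By Rayleigh monotonicity, $G(\hat x,\hat x)+G(y,y)\leq C$. Applying~\eqref{e.bulk} to the pair $(\hat x,y)$, we obtain
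\[
P\big(p\cdot b-Cq^{9/10}\big)\geq c\varphi(b)-Ce^{-cq},
\]
uniformly in $x\neq y$. With Lemma~\ref{l.zeta}, this completes the proof of Theorem~\ref{t.rate}. The choice $b=\lceil2t\rceil\e_1$, for which $\varphi(b)\geq e^{-Ct}$, gives $P(t)\geq e^{-Ct}$ for $t\geq C$. This implies the lower bound of Theorem~\ref{t.tails}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.osc}]
By monotonicity, it suffices to consider $R=2^n$. We say that an event holds \emph{eventually} if it holds almost surely for all large $n$. Each such claim below follows from the Borel--Cantelli lemma. Fix a small $\eta>0$ and let $\rho:=\lceil\log^2R\rceil$.

\smallskip
\emph{Step 1. Upper bound for $d\geq3$.} Let $q:=(\log R)^{21/20}$ and $t:=(d+\eta)\zeta^{-1}\log R$. Eventually, the conclusions of Proposition~\ref{p.high} hold for all pairs of points of $\Ci\cap B_R$. Closing $\partial T_q(z)$ and using (P5), we see that $\osc_{T_q(z)}l_p\geq t$ has probability at most $R^{-d-\eta+o(1)}$. Eventually this happens for no $z\in B_R$. Then~\eqref{e.trap} gives $\osc_{\Ci\cap B_R}\chi\leq2t+o(\log R)$.

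\smallskip
\emph{Step 2. Lower bound for $d\geq3$.} Now let $t:=(d-\eta)\zeta^{-1}\log R$. Let $A^\pm(z)$ be the event that
\begin{itemize}
\item a dead end contained in $B_\rho(z)$ is attached at $z$, and contains a point $z'$ with $\pm p\cdot(z-z')\geq t$;
\item the resistance from $z$ to the complement of $B_\rho(z)$ is at most $M$.
\end{itemize}
These events depend only on the bonds of $B_{\rho+1}(z)$. The construction of $A_1\cap A_2$ above, (P1) and symmetry show that each has probability at least $R^{-d+\eta-o(1)}$. There are $R^{d-o(1)}$ disjoint balls of radius $\rho+1$ in $B_R$. Hence, eventually, $A^+(z_+)$ and $A^-(z_-)$ occur for two of their centers $z_\pm$.

By (P1) and Lemma~\ref{l.green} with $r=\rho$, applied at all points of $B_R$, we eventually have $z_\pm\in\Ci$ and $G(z_\pm,\cdot)\leq1$ outside $B_\rho(z_\pm)$. The strong Markov property then gives $G(z_\pm,z_\pm)\leq M+1$. By~\eqref{e.bulk}, $|\chi(z_+)-\chi(z_-)|=o(\log R)$. The two dead ends contain points at which $\chi\geq\chi(z_+)+t$ and $\chi\leq\chi(z_-)-t$. The oscillation is therefore at least $2t-o(\log R)$.

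\smallskip
\emph{Step 3. Dimension $2$.} The upper bound follows from Theorem~\ref{t.tails} with $t=C\log R$ and a union bound over pairs of points.

For the lower bound, consider the leftmost vertex of the path given by (P3) with $\ell=2\rho$. We find that a given vertex $z$ is connected to distance $\rho$, within the half-plane on its right, with probability at least $c\rho^{-2}$. Independently, a straight dead end of length $k=\lfloor c\log R\rfloor$ is attached on its left with probability at least $e^{-Ck}\geq R^{-1}$. Eventually, both events occur at the center of one of $R^{2-o(1)}$ disjoint balls in $B_R$, and this center lies in $\Ci$ by (P1). Along the dead end, $\chi$ varies by $k$.
\end{proof}

\appendix

\section{Proof of the concentration inequality}\label{a.coupling}

\begin{proof}[Proof of Proposition~\ref{p.coupling}]
Dividing by the norms, we may assume that $\|\alpha\|_{\ell^2}\leq1$ and $\|\beta\|_{\ell^2}\leq1$. We set $\beta:=0$ outside $A'$. We construct a random pair $(\a,\a')$ which has the required properties with positive probability.

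Enumerate the bonds as $e_1,e_2,\dots$. By backward martingale convergence and the zero-one law, there is $n$ such that the event
\[
E:=\big\{\P[A\mid\a(e_i),\,i>n]\geq e^{-q}/2\big\}
\]
has probability at least $1/2$. Sample the conductances $\a(e_i)=\a'(e_i)$, $i>n$, from $\P[\,\cdot\mid E]$. Given them, let $Q$ be the law of the first $n$ conductances conditioned on $A$. Let $\P_0$ be the law of one conductance. The relative entropy of $Q$ with respect to $\P_0^{\otimes n}$ is at most $q+\log2\leq2q$.

For $i=1,\dots,n$ in turn, let $\rho_i\P_0$ be the $Q$-conditional law of the $i$-th coordinate given $\a(e_1),\dots,\a(e_{i-1})$. Sample $(\a(e_i),\a'(e_i))$ from the maximal coupling of $\rho_i\P_0$ and $\P_0$. Then $\a\in A$ almost surely, and $\a'$ has law $\P[\,\cdot\mid E]\leq2\P$.

The conditional law of each new coordinate of $\a$ depends only on the previous coordinates of $\a$, and each new coordinate of $\a'$ is independent of all previous steps. Hence
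\begin{align*}
\sigma_i&:=\mathrm{Prob}[e_i\in\Delta\mid\a]=\big(1-1/\rho_i(\a(e_i))\big)_+,\\
\sigma_i'&:=\mathrm{Prob}[e_i\in\Delta\mid\a',\a(e_1),\dots,\a(e_{i-1})]=\big(1-\rho_i(\a'(e_i))\big)_+.
\end{align*}
Taylor's formula gives $(1-\rho)^2/\max(1,\rho)\leq2(\rho\log\rho-\rho+1)$. By the chain rule for relative entropy,
\[
\E\sum_{i\leq n}\big(\sigma_i^2+(\sigma_i')^2\big)=\E\sum_{i\leq n}\int\frac{(1-\rho_i)^2}{\max(1,\rho_i)}\,d\P_0\leq2\,\E\sum_{i\leq n}\int\rho_i\log\rho_i\,d\P_0\leq4q.
\]
By the Cauchy--Schwarz inequality, the sum $\sum_\Delta(\alpha_e(\a)+\beta_e(\a'))$ has expectation at most $4\sqrt q$. It is therefore at most $8\sqrt q$ with probability at least $1/2$. Since $\a'\notin A'$ with probability at most $1/5$, the proof is complete.
\end{proof}

\section{Proofs of Lemmas~\ref{l.zeta} and~\ref{l.cone}}\label{a.perco}

\begin{proof}[Proof of Lemma~\ref{l.zeta}]
The event defining $\varphi(b)$ depends only on the bonds touching $\{0\leq l_p\leq p\cdot b\}$. It is thus independent of the translate by $b+2\e_1$ of the event defining $\varphi(b')$. When both occur, we can join the two clusters by adjusting the $2d$ bonds at $b+\e_1$. By (P5),
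\[
\varphi(b+b'+2\e_1)\geq c_2\,\varphi(b)\varphi(b')
\]
for some $c_2\in(0,1)$. Equivalently, $\psi(b):=c_2\varphi(b-2\e_1)$ is supermultiplicative. Note that $\psi(b)>0$ implies $p\cdot b\geq2$, and that $\psi(2\e_1)>0$. Set
\[
\zeta:=\inf\Big\{-\frac{\log\psi(b)}{p\cdot b}:\psi(b)>0\Big\}<\infty.
\]
Taking multiples of a nearly optimal $b$ proves the second assertion. It also shows that the probability in~\eqref{e.zeta} is at least $e^{-\zeta t-o(t)}$.

Conversely, $\varphi(b)\leq Ce^{-\zeta p\cdot b}$ for all $b$. By (P1), we may discard the finite clusters of diameter larger than $t^2$. We then sum over the positions of a minimum and a maximum of $l_p$ on $\C(0)$. The probability in~\eqref{e.zeta} is thus at most $Ce^{-ct^2}+Ct^{4d}e^{-\zeta t}$. So the limit exists and equals $\zeta$. It is positive by (P1).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.cone}]
Let $\ep:=1/(100d)$ and $\ell(z):=|z|^\ep$. By (P3), almost surely every $z$ far enough from the origin is $\ell(z)$-good. For such $z$, choose a vertex $m(z)$ on the path of (P3). If $z\sim z'$, then $m(z)$ and $m(z')$ are joined by a simple open path in $B_{20\ell(z)}(z)$.

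Take $z_0$ far along the positive first axis. Average the unit flows along lattice approximations of the rays from $z_0$ whose directions are close to $\e_1$. This gives a unit flow from $z_0$ to infinity, carried by a narrow cone, whose size on a bond $e$ is $O(|e|^{1-d})$. Reroute the flow on each bond $(z,z')$ along the open path from $m(z)$ to $m(z')$. The result is a unit flow from $m(z_0)$ to infinity on the open bonds of $\mathcal K$, of size $O(|e|^{1-d+d\ep})$. It has finite energy because $d\geq3$.

Almost surely, some vertex therefore has finite resistance to infinity within $\mathcal K$. By opening a lattice path in $\mathcal K$, we see that the origin has this property with positive probability. It remains to take $M$ large.
\end{proof}

\end{document}
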